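# Two-photon regime of the thermal vacuum instability in a plane wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave immersed in a photon gas creates electron-positron pairs. The accepted low-temperature rate is the sum of the one-photon rate of King, Gies and Di Piazza and the field-free Breit-Wheeler rate. We show that above a critical temperature $T_c$ both are exponentially smaller than a field-assisted two-photon rate. We obtain this rate, with its prefactor, for any intensity, polarisation and analytic pulse shape. Its exponent is $2M/T$, where $M$ is Kibble's effective mass for an imaginary interval of length $1/T$. In a constant crossed field, $T_c=eE/2m$ and $M^2=m^2-(eE)^2/12T^2$. No tree diagram, with any number of absorbed or emitted photons, has a smaller exponent. For linearly polarised transform-limited pulses we also find the yield below $T_c$ and through the transition.

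---

A strong electric field turns the vacuum into electron-positron pairs [1]. Schwinger, who computed the rate, also showed that a single plane wave has no such effect, however intense it is [2]. The wave does create pairs when it meets a photon travelling in another direction [3,4], and King, Gies and Di Piazza pointed out that heat radiation always supplies such photons [5]. They averaged the one-photon rate in a constant crossed field over a Planck spectrum. In units $\hbar=c=k_B=m=1$, their rate per unit volume and the field-free two-photon rate [6] are

$$
\rho_1\sim\frac{3^{3/4}\alpha T^2}{4\pi^{3/2}}\,\delta^{1/4}e^{-4/\sqrt{3\delta}},\qquad
\rho_{\rm BW}\sim\frac{\alpha^2T^3}{2\pi^2}\,e^{-2/T}.\tag{1}
$$

Here $\delta=T\chi_E$, $\chi_E=E/E_{\rm cr}$ and $\alpha=e^2/4\pi$. The sum of these two terms has since been used to describe a plane wave in a heat bath [6].

More is known for a constant, purely electric field. Worldline instantons give an exponent that changes form at $T=\chi_E/2$ [7]. Torgrimsson traced the change to the absorption of two thermal photons, computed the prefactor, and found the same exponent at higher orders [8]. He left the extension to crossed fields and pulsed plane waves open. Two-photon creation and annihilation in external fields have also been studied for fixed particle momenta [9,10], as has the decay of a massive boson below threshold in a crossed field [11].

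In this letter we solve the plane-wave problem above a critical temperature, without assuming a locally constant field. We first bound the exponent of every tree diagram, and then show that two photons attain the bound. The main result is Eq. (16). We also extend $\rho_1$ to finite frequency for a class of pulses and connect the two regimes. Two ideas are borrowed: the deformation of light-front time integrals into the complex plane [12], and the reduction of the fermion propagator to its free form at a complex saddle point [8].

We consider an ideal photon gas at rest, at temperature $T=1/\beta$, with no fermions present initially. The wave depends on $\phi=n\cdot x=x^0-x^3$. Its transverse vector potential, multiplied by the electron charge, is $\mathbf a(\phi)$, so that $|\mathbf a'|=\chi_E$. All asymptotic statements refer to $T\to0$ with $\mathbf a$ a fixed function of $T\phi$. For a wave of frequency $\omega_l$, this holds $\xi=\chi_E/\omega_l$ and $\omega_l/T$ fixed. For a crossed field it holds $\chi_E/T$ fixed.

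Let $\eta_c$ be the height of the largest strip $|{\rm Im}\,\phi|<\eta_c$ in which $\mathbf a$ is analytic and $|{\rm Im}\,\mathbf a|<1$. The critical temperature is

$$
T_c=\frac1{2\eta_c}.\tag{2}
$$

For a crossed field, $a=\chi_E\phi$, this gives $T_c=\chi_E/2$.

We label a momentum by $\lambda=n\cdot p>0$, its transverse part $\mathbf p$, and the light-front energy $\varepsilon=(p^0+p^3)/2$, so that $p^0=\lambda/2+\varepsilon$. A photon has $\varepsilon=\mathbf k^2/2\lambda$. The kinetic momenta $\pi_\mp$ of the electron and positron have transverse parts $\mathbf p_\mp\mp\mathbf a$ and energies

$$
\varepsilon_\mp(\phi)=\frac{1+(\mathbf p_\mp\mp\mathbf a)^2}{2\lambda_\mp}.
$$

Writing $\gamma p=\gamma^\mu p_\mu$, the Volkov spinors are

$$
u=\frac{(\gamma\pi_-+1)\,\gamma n\,u_0}{2\sqrt{\lambda_-}},\qquad
v=\frac{(\gamma\pi_+-1)\,\gamma n\,v_0}{2\sqrt{\lambda_+}},\tag{3}
$$

where $u_0$ and $v_0$ are rest-frame spinors.

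The number of pairs per unit volume created by absorbing $N$ photons of total momentum $K$ is

$$
\mathcal N_N=\frac1{N!}\int d\tilde p_-\,d\tilde p_+\prod_{j=1}^N\frac{d\tilde k_j}{e^{\beta\omega_j}-1}\,(2\pi)^3\delta^3(p_-+p_+-K)\sum|\mathcal A_N|^2 .\tag{4}
$$

Here $d\tilde p=d\lambda\,d^2p/[(2\pi)^32\lambda]$, the delta function conserves $\lambda$ and transverse momentum, and the sum is over spins and polarisations. A local rate $\rho$ corresponds to $\mathcal N=\int d\phi\,\rho$. We count only photons with $\omega>T$, since softer ones must be combined with virtual corrections. The thermal weight is then $e^{-\beta K^0}$ up to a bounded factor.

The Volkov propagator for an internal electron with $\lambda_I>0$ is [12,13]

$$
\frac1{2\lambda_I}\Big[\theta(\phi_2-\phi_1)\sum u(\phi_2)\bar u(\phi_1)\,e^{-i\int_{\phi_1}^{\phi_2}\varepsilon_I\,d\phi}+i\,\gamma n\,\delta(\phi_2-\phi_1)\Big].\tag{5}
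$$

Negative $\lambda_I$ describes a positron with the opposite ordering. Every tree amplitude with one fermion line is therefore a sum of ordered integrals

$$
\int_{\phi_1<\phi_2<\cdots}\!\!d\phi_1\,d\phi_2\cdots\;\mathcal V\,\exp\Big[-i\varepsilon_K\phi_1-i\int_{\phi_1}^{\phi_{\rm out}}\mathcal E\,d\phi\Big].\tag{6}
$$

The vertex factor $\mathcal V$ is a polynomial in the $\mathbf a(\phi_j)$, and $\phi_{\rm out}$ is real and late. The function $\mathcal E(\phi)$ is the total light-front energy of all lines present at $\phi$, including photons not yet absorbed. Adiabatic switching is understood.

Because all $\lambda$ are positive, the first vertex creates a pair. Removing this vertex splits the diagram into two parts of opposite unit charge. Each part has a conserved total $(\lambda_\mp,\mathbf p_\mp)$.

The nested integrals in Eq. (6) are analytic in $\phi_1$ and independent of their path. We can therefore move the first vertex to $\phi_1=\varphi+i\eta$, with $\eta<\eta_c$. We integrate the later vertices along a path that descends vertically to $\varphi$ and then follows the real axis. The real leg contributes only a phase to the exponential.

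On the vertical leg, $\mu^2=1-({\rm Im}\,\mathbf a)^2$ is positive. Let $c_j=1,-1,0$ for an electron, a positron and a photon. For the lines in the electron part, $\sum c_j=1$, and the Cauchy-Schwarz inequality gives

$$
{\rm Re}\sum_j\varepsilon_j=\sum_j\frac{c_j^2\mu^2+(\mathbf p_j-c_j{\rm Re}\,\mathbf a)^2}{2\lambda_j}
\ \ge\ \frac{\mu^2+(\mathbf p_--{\rm Re}\,\mathbf a)^2}{2\lambda_-}={\rm Re}\,\varepsilon_- .
$$

The same holds for the positron part. Hence ${\rm Re}\,\mathcal E\ge{\rm Re}\,\varepsilon_f$, where $\varepsilon_f=\varepsilon_-+\varepsilon_+$ is the energy of a bare pair carrying the momenta of the two parts. The squared modulus of the exponential in Eq. (6), multiplied by $e^{-\beta K^0}$, is thus at most $e^{-\Phi}$, with

$$
\Phi=\frac{\beta\lambda_K}{2}+(\beta-2\eta)\,\varepsilon_K+2\int_0^\eta dy\;{\rm Re}\,\varepsilon_f(\varphi+iy).\tag{7}
$$

For a given diagram, and an observation time that is at most a power of $1/T$, the vertex factors and remaining integrations do not affect the exponent. In particular, when an internal $\lambda_I$ tends to zero, the adjacent vertices merge and the inverse powers of $\lambda_I$ cancel between the two terms of Eq. (5). Equation (10) below shows this explicitly.

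Suppose now that $T>T_c$. We may then choose $\eta=\beta/2$, which removes $\varepsilon_K$ from Eq. (7). Let $\langle\cdot\rangle$ be the average over the segment from $\varphi-i\beta/2$ to $\varphi+i\beta/2$, and define

$$
M^2(\varphi)=1+\langle\mathbf a^2\rangle-\langle\mathbf a\rangle^2.\tag{8}
$$

This is Kibble's mass [14] for an imaginary interval. It is real, and $M^2\ge\langle\mu^2\rangle>0$. Completing the squares gives

$$
\Phi=\beta\sum_\mp\Big[\frac{\lambda_\mp}{2}+\frac{M^2+(\mathbf p_\mp\mp\langle\mathbf a\rangle)^2}{2\lambda_\mp}\Big]\ \ge\ \frac{2M_0}{T},\qquad M_0=\min_\varphi M.\tag{9}
$$

Thus $e^{-\Phi}$ is the Boltzmann weight of two free particles of mass $M$. No tree process has an exponent smaller than $2M_0/T$, however many photons it absorbs or emits.

The bound also locates the dominant region. Equality in Eq. (9) requires $\lambda_\mp=M$, $\mathbf p_\mp=\pm\langle\mathbf a\rangle$, and $\varphi$ at a minimum of $M$. The electron's transverse kinetic momentum at the first vertex is then

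$$
\mathbf q=\langle\mathbf a\rangle-\mathbf a(\varphi+i\beta/2).
$$

Differentiating Eq. (8) gives $dM^2/d\varphi=2T\,{\rm Im}\,\mathbf q^2$. At a minimum, the real and imaginary parts of $\mathbf q$ are therefore orthogonal. In suitable transverse axes $\mathbf q=(ig,b)$, where $g=|{\rm Im}\,\mathbf a(\varphi+i\beta/2)|<1$.

Moreover, $\partial\Phi/\partial\eta=2({\rm Re}\,\varepsilon_f-\varepsilon_K)$, and for $T>T_c$ the contour can be moved either up or down. Unless $\varepsilon_K=\varepsilon_f$, one of these moves raises $\Phi$ by an amount of order $1/T$. The dominant photons thus have

$$
K^2=4w^2,\qquad w^2=1+\mathbf q^2=1+b^2-g^2>0 .
$$

A single photon has $K^2=0$, so its contribution is exponentially smaller. For two photons, both energies are of order one and the cut on soft photons plays no role.

We now evaluate the two-photon amplitude in this region. Let the electron absorb $k_2$ at the second vertex. The intermediate momentum is $\pi_I=\pi_--k_2+\Delta\,n$, and its mass-shell condition gives

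$$
\Delta=\mathcal E-\varepsilon_f=\frac{k_2\cdot\pi_-}{\lambda_I}.
$$

The vector ${\rm Re}\,\pi_-$ is timelike, with square $\mu^2$. Hence ${\rm Re}\,\Delta$ is positive and bounded away from zero along the vertical leg, whose length is $1/2T$. The $\phi_2$ integral is dominated by its endpoint $\phi_1$, and the real leg is exponentially smaller. With relative error $O(T)$, Eq. (5) becomes

$$
\frac1{2\lambda_I}\Big[\frac{\gamma\pi_I+1}{i\Delta}+i\,\gamma n\Big]=i\,\frac{\gamma(\pi_--k_2)+1}{(\pi_--k_2)^2-1}.\tag{10}
$$

This is the free propagator. Absorption by the positron works in the same way. Up to a phase,

$$
\mathcal A_2\sim\int d\varphi\;\mathcal T\,\exp\Big[-i\varepsilon_K\phi+i\int_0^\phi\varepsilon_f\,d\phi'\Big],\qquad\phi=\varphi+i\beta/2,\tag{11}
$$

where $\mathcal T$ is the vacuum Breit-Wheeler amplitude for the complex momenta $\pi_\mp$ and the spinors (3). In the dominant region it is on shell and slowly varying, so the momenta in it can be fixed at the values found above.

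The photon phase space in Eq. (4) is

$$
\frac12\int d\tilde k_1\,d\tilde k_2\,(2\pi)^3\delta^3=\frac1{16\pi}\int\frac{d\varepsilon_K}{2\pi}\int\frac{d\Omega}{4\pi},
$$

where $\Omega$ is the direction $\hat{\mathbf k}$ of one photon in the centre-of-mass frame. The factor $e^{-\beta\varepsilon_K}$ in the thermal weight cancels against the imaginary part of $\phi$ in Eq. (11). Since the integrand is concentrated at $K^2>0$, the $\varepsilon_K$ integral can be extended to the whole line. Parseval's theorem then gives

$$
\mathcal N_2\sim\frac{e^4}{\pi}\int d\varphi\;F\int d\tilde p_-\,d\tilde p_+\,e^{-\Phi},\qquad
F=\frac1{16e^4}\int\frac{d\Omega}{4\pi}\sum|\mathcal T|^2,\tag{12}
$$

with $\Phi$ as in Eq. (9). The momentum integrals are those of two free particles of mass $M$. At low temperature their product is $MT^3e^{-2M/T}/32\pi^3$.

It remains to compute $F$. A real boost along the wave leads to the frame where $\pi_\mp=(w,\pm\mathbf q,0)$ and $k_{1,2}=w(1,\pm\hat{\mathbf k})$. Put $c=\mathbf q\cdot\hat{\mathbf k}$ and $D=w^2-c^2$. Up to phases, the standard amplitudes for equal and opposite photon helicities are

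$$
\mathcal T_{\pm\pm}=\frac{e^2}{D}\,\bar u(1\pm\gamma^5)v,\qquad
\mathcal T_{\pm\mp}=\frac{2e^2}{D}\,(\mathbf l\cdot\mathbf q)\;\bar u\,\mathbf l\cdot\boldsymbol\gamma\,v,
$$

where $\mathbf l$ is a circular polarisation vector transverse to $\hat{\mathbf k}$. These are algebraic consequences of the Dirac equation, so they hold for complex $\mathbf q$, with $\bar u$ continued analytically.

In the Dirac representation, Eq. (3) gives the following matrices in the spin labels:

$$
\bar uv=-2\,\boldsymbol\sigma\!\cdot\!\mathbf q,\qquad
\bar u\gamma^5v=2(1+\boldsymbol\sigma\!\cdot\!\mathbf q\,\sigma_3),\qquad
\bar u\boldsymbol\gamma v=2(\sigma_1+iq_2,\ \sigma_2-iq_1,\ w\sigma_3).\tag{13}
$$

Taking traces,

$$
\sum|\mathcal T|^2=\frac{16e^4}{|D|^2}\Big\{1+2|\mathbf q|^2+2\sum_{\mathbf l}|\mathbf l\cdot\mathbf q|^2\big[1+\mathbf q^2|l_3|^2+|(\mathbf l\times\mathbf q)_3|^2\big]\Big\},
$$

where $|\mathbf q|^2=b^2+g^2$ and $\mathbf q^2=b^2-g^2$. With $l_il_j^*=\frac12(\delta_{ij}-\hat k_i\hat k_j\mp i\epsilon_{ijk}\hat k_k)$, this becomes

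$$
F(g,b)=\int\frac{d\Omega}{4\pi}\,\frac{1+2|\mathbf q|^2+(|\mathbf q|^2-|c|^2)\big(2+\mathbf q^2+2g^2\hat k_3^2+|c|^2\big)+4g^2b^2\hat k_3^2}{|w^2-c^2|^2}.\tag{14}
$$

The denominator never vanishes, because $|{\rm Re}\,c|\le|b|<w$. At $g=0$ the integrand reduces to the textbook Breit-Wheeler angular distribution [15].

For linear polarisation, $\mathbf q$ has a single component, so $b=0$ whenever $g\neq0$. Averaging over the azimuth about the field direction then gives

$$
F(g,0)=\int_0^1\! d\hat k_1\,\frac{1+2g^2(2-\hat k_1^2)}{(1-g^2+g^2\hat k_1^2)^2}
=\frac{3+2g^2}{2(1-g^2)}+\frac{(6g^2-1)\arcsin g}{2g(1-g^2)^{3/2}}.\tag{15}
$$

Collecting the factors, we reach the main result. For $T>T_c$,

$$
\boxed{\ \mathcal N_2\sim\frac{\alpha^2T^3}{2\pi^2}\int d\varphi\;M(\varphi)\,F(g,b)\,e^{-2M(\varphi)/T}\ }\tag{16}
$$

where $g$ and $b$ are evaluated at the minima of $M$, which dominate the integral. The relative corrections are $O(T)$ at fixed $T/T_c$. The exponent attains the bound (9).

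In a constant crossed field, $g=\chi_E/2T=T_c/T$ and $M^2=1-g^2/3$, so that

$$
\boxed{\ \rho_2\sim\frac{\alpha^2T^3}{2\pi^2}\sqrt{1-\frac{g^2}{3}}\;F(g,0)\,\exp\Big[-\frac2T\sqrt{1-\frac{g^2}{3}}\,\Big],\qquad g<1 .\ }\tag{17}
$$

Since $F(0,0)=1$, this reduces to $\rho_{\rm BW}$ at zero field. The exponent of $\rho_1$ can be written as $(2/T)\sqrt{2/3g}$, and

$$
\frac2{3g}-\Big(1-\frac{g^2}3\Big)=\frac{(1-g)^2(2+g)}{3g}>0 .
$$

Equation (17) is therefore exponentially larger than both terms of Eq. (1) throughout $0<g<1$.

Comparing only the two terms of Eq. (1) suggests that $\rho_1$ dominates for all $g>2/3$. In fact it gives the leading exponent only for $g\ge1$. The stricter condition $T\ll\sqrt\delta$ of Ref. [5] means $g\gg1$ and is unaffected. At $g=2/3$, where the two earlier exponents agree, the exponential gain is $e^{0.154/T}$. At $T=0.01$ the leading-order formulas then give $\rho_2\approx9\times10^3\rho_1\approx3\times10^7\rho_{\rm BW}$, although all three rates are extremely small there.

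For a monochromatic wave, let $\vartheta=\omega_l/2T$. With either linear or circular polarisation, $g=\xi\sinh\vartheta$ and $T_c=\omega_l/[2\,{\rm arsinh}(1/\xi)]$. The masses are

$$
M_{0,\rm lin}^2=1-\frac{\xi^2}2\Big(\frac{\sinh2\vartheta}{2\vartheta}-1\Big),\qquad
M_{\rm circ}^2=1-\xi^2\Big(\frac{\sinh^2\vartheta}{\vartheta^2}-1\Big),
$$

and the circular wave has $|b|=\xi(\cosh\vartheta-\sinh\vartheta/\vartheta)$.

The enhancement over $\rho_{\rm BW}$ does not depend on the pulse shape being favourable. For a square-integrable potential with Fourier transform $\tilde{\mathbf a}$, Eq. (8) gives

$$
\int d\varphi\,(M^2-1)=-\int\frac{d\omega}{2\pi}\,|\tilde{\mathbf a}(\omega)|^2\Big[\frac{\sinh^2(\beta\omega/2)}{(\beta\omega/2)^2}-1\Big]<0 .
$$

Every such pulse therefore has $M_0<1$.

To treat $T\le T_c$, we specialise to linearly polarised waves whose spectral components all peak together:

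$$
a'(\phi)=\int_0^\infty d\omega\,\tilde E(\omega)\cos\omega\phi,\qquad\tilde E\ge0,\qquad a(0)=0 .
$$

This class contains the crossed field, the monochromatic wave and transform-limited cosine pulses. The function $h(y)=-ia(iy)$ is increasing and convex, and $|{\rm Im}\,a(\varphi+iy)|\le h(y)$. We assume that $h$ reaches one inside the strip of analyticity, so that $h(\eta_c)=1$.

Define $J(\eta)=\int_0^\eta(1-h^2)\,dy$ and choose $\eta=\min(\eta_c,\beta/2)$. Using $1/\lambda_-+1/\lambda_+\ge4/\lambda_K$ in Eq. (7), we find at every temperature

$$
\Phi\ \ge\ \frac{\beta\lambda_K}2+\frac{4J(\eta)}{\lambda_K}\ \ge\ \sqrt{\frac{8J(\eta)}{T}}.\tag{18}
$$

Above $T_c$ this is the exponent of Eq. (16), whose minimum lies at $\varphi=0$ with $g=h(\beta/2)$ and $M_0^2=2TJ(\beta/2)$. Below $T_c$ one photon attains the bound, as we now show.

Let $f=\lambda_-/\lambda_K$ and $\mathbf Q=\mathbf p_--f\mathbf K$. For one photon,

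$$
\varepsilon_f-\varepsilon_K=\frac{1+(\mathbf Q-\mathbf a)^2}{2\lambda_Kf(1-f)},
$$

and the amplitude has the usual saddle point [16] at $a=Q_1+i\sqrt{1+Q_2^2}$. From here on $J$ and $h'$ are taken at $\eta_c$, and $\nu=\eta_ch'$. Near $\mathbf Q=0$ and $f=1/2$,

$$
\sum|\mathcal A_1|^2\sim24e^2\,\frac{\pi\lambda_K}{2h'}\,\exp\Big[-\frac{J+\eta_c(1-1/\nu)Q_1^2+\eta_cQ_2^2}{\lambda_Kf(1-f)}\Big].
$$

The factor $24e^2$ follows from the transverse current in Eq. (13) at $\mathbf q=(i,0)$.

The measure in Eq. (4) is $d\lambda_K\,d^2K\,df\,d^2Q/[(2\pi)^6\,8\lambda_K^2f(1-f)]$, and the thermal weight is $\exp[-\beta(\lambda_K^2+\mathbf K^2)/2\lambda_K]$. All six integrals are Gaussian at leading order. They give, for each highest field peak,

$$
\mathcal N_1\sim\frac{3\alpha T^2\lambda_1}{16\pi\sqrt{\nu(\nu-1)}}\;e^{-\lambda_1/T},\qquad\lambda_1=\sqrt{8TJ}.\tag{19}
$$

This attains the bound (18) for $T\le T_c$. In a crossed field $J=2/3\chi_E$ and $\nu=1$, so the $Q_1$ integral becomes $\chi_E\int d\phi$. The result is then exactly $\rho_1$ of Eq. (1).

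The prefactor (15) diverges as $g\to1$, because ${\rm Re}\,\Delta$ vanishes and the two vertices separate. For the same class of waves we can resolve this transition. It occupies $|T/T_c-1|=O(\sqrt T)$, where $s=K^2=O(\sqrt T)$. In this range the pair momenta have the same distribution as for one photon.

Put $\phi=i(\eta_c-\tau)$ and $\chi_1=\lambda_1h'$. Let the photon absorbed second carry a fraction $z<1/2$ of $\lambda_K$ and a transverse momentum $\boldsymbol\kappa$, with $\boldsymbol\kappa^2=z(1-z)s$. Then $\lambda_I=(1/2-z)\lambda_1$, and to first order in $\tau$,

$$
\varepsilon_f=\frac{4h'\tau}{\lambda_1},\qquad
\lambda_I\Delta=2zh'\tau+\frac{(1-z)s}{4}\pm i\kappa_1 .
$$

The two signs correspond to absorption by the electron and by the positron.

With $\tau_2-\tau_1=\lambda_It$, the $\tau_1$ integral is Gaussian. It equals the one-photon phase integral multiplied by $\exp(\eta_cs/2\lambda_1-s^2/32\chi_1)$ and by a factor depending on $t$. That factor replaces each term of $2/D=\sum_\pm(s/4\pm i\kappa_1)^{-1}$ by

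$$
\int_0^\infty dt\,\exp\Big[-t\Big(\frac s4\pm i\kappa_1\Big)-\frac{\chi_1z(1-z)t^2}2\Big].
$$

At leading order only $\kappa_1=O(s)$ contributes, so elsewhere we may set $\hat{\mathbf k}=(0,\sin\psi,\cos\psi)$. The numerator of Eq. (14) is then $5+\cos2\psi$, and $z(1-z)=\frac14\sin^2\psi$. Using $d\Omega/4\pi=d\kappa_1\,d\psi/(2\pi\sqrt s)$ and Parseval's theorem in $\kappa_1$,

$$
F\to\frac{\pi}{\sqrt s}\int_0^{2\pi}\frac{d\psi}{2\pi}\,(5+\cos2\psi)\int_0^\infty dt\;e^{-st/2-\chi_1t^2\sin^2\psi/4}.
$$

The ratio of the two-photon to the one-photon phase space is $ds/32\pi^2$, and the ratio of the spin sums is $16e^4F/24e^2$. Substituting $s=4\sqrt{\chi_1}\,r$ and $t\to t/(2\sqrt{\chi_1})$, we obtain

$$
\frac{\mathcal N_2}{\mathcal N_1}\sim\frac{\alpha\,W(\zeta)}{12\,\chi_1^{1/4}},\qquad
\zeta=\frac{\sqrt{\chi_1}}{\lambda_1}\Big(\frac1{T_c}-\frac1T\Big),\tag{20}
$$

$$
W(\zeta)=\int_0^\infty\frac{dr}{\sqrt r}\,e^{2\zeta r-r^2}\int_0^\infty dt\,e^{-rt-t^2/32}\Big[5I_0\Big(\frac{t^2}{32}\Big)+I_1\Big(\frac{t^2}{32}\Big)\Big],
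$$

where $I_0$ and $I_1$ are modified Bessel functions. The inner integral grows only logarithmically as $r\to0$, so $W$ is finite for every $\zeta$ and the yield is smooth at $T_c$.

For large $\zeta$, $W\sim5\sqrt\pi\,\zeta^{-3/2}e^{\zeta^2}$. In a crossed field this matches the $g\to1$ limit of $\rho_2/\rho_1$ from Eqs. (1) and (17), in both exponent and prefactor. Equation (20) is less accurate than Eq. (16), since its expansion parameter is $T^{1/4}$.

These results are saddle-point asymptotics in Furry-picture perturbation theory, and their scope has three limits. First, the bounds (9) and (18) hold diagram by diagram at tree level and say nothing about the convergence of the series. Loop corrections are not included. Among them is the Coulomb attraction of the pair, which is known to matter in very weak electric fields [6]. Second, we neglect depletion of the bath and the subsequent scattering of pairs that are already real. Third, for $T\le T_c$ we have established the optimal exponent only for the linearly polarised class above. Elliptical polarisation in that regime remains open.

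In summary, the effects of a plane wave and a heat bath on pair creation are not described by adding the two rates of Eq. (1). Above $T_c$, the field-assisted absorption of two photons is exponentially more probable than either process. Its yield is Eq. (16), and no tree diagram improves its exponent. For a constant crossed field and for linearly polarised transform-limited pulses, Eqs. (16), (19) and (20) together give the leading low-temperature yield below, at and above the critical temperature.

---

[1] F. Sauter, Z. Phys. **69**, 742 (1931); W. Heisenberg and H. Euler, Z. Phys. **98**, 714 (1936).

[2] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[3] H. R. Reiss, J. Math. Phys. **3**, 59 (1962); A. I. Nikishov and V. I. Ritus, Sov. Phys. JETP **19**, 529 (1964).

[4] A. Fedotov et al., Phys. Rep. **1010**, 1 (2023), arXiv:2203.00019.

[5] B. King, H. Gies and A. Di Piazza, arXiv:1204.2442; Phys. Rev. D **86**, 125007 (2012).

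[6] O. Gould, S. Mangles, A. Rajantie, S. Rose and C. Xie, Phys. Rev. A **99**, 052120 (2019), arXiv:1812.04089.

[7] A. R. Brown, Phys. Rev. D **98**, 036008 (2018); O. Gould and A. Rajantie, Phys. Rev. D **96**, 076002 (2017).

[8] G. Torgrimsson, Phys. Rev. D **99**, 096007 (2019), arXiv:1902.07196.

[9] V. N. Baier, V. M. Katkov and V. M. Strakhovenko, *Electromagnetic Processes at High Energies in Oriented Single Crystals* (World Scientific, Singapore, 1998); P. Satunin, EPJ Web Conf. **191**, 02019 (2018).

[10] S. Bragin and A. Di Piazza, Phys. Rev. D **102**, 116012 (2020), arXiv:2003.02231.

[11] B. King, B. M. Dillon, K. A. Beyer and G. Gregori, arXiv:1905.05201.

[12] V. Dinu and G. Torgrimsson, Phys. Rev. D **97**, 036021 (2018), arXiv:1711.04344.

[13] D. Seipt and B. Kämpfer, Phys. Rev. D **85**, 101701 (2012), arXiv:1201.4045.

[14] T. W. B. Kibble, A. Salam and J. Strathdee, Nucl. Phys. B **96**, 255 (1975).

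[15] V. B. Berestetskii, E. M. Lifshitz and L. P. Pitaevskii, *Quantum Electrodynamics* (Butterworth-Heinemann, Oxford, 1982).

[16] G. Degli Esposti and G. Torgrimsson, Phys. Rev. D **105**, 096036 (2022), arXiv:2112.11433.
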